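\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wconv}{\Rightarrow}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\cut}[1]{\langle #1\rangle}

\title{A short proof of asymptotic normality\\ for mixed fractional stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A mixed fractional stable process is a sum of independent linear fractional stable motions, some of which may be Gaussian. Mies and Podolskij proved a central limit theorem for multiscale moving averages and used it to analyse two high-frequency estimators for this model. We give a short proof of their central limit theorem, in all five regimes and under weaker assumptions. It rests on one estimate for the effect of resampling the noise on a unit interval. A single linearization then yields the asymptotic normality of both estimators under the original identifiability conditions. It also shows that the logarithmic entries of the original rate matrices need a correction.
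\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $Z^\beta$ be a L\'evy process with $\E\exp(ivZ^\beta_1)=\exp(-|v|^\beta)$, where $\beta\in(0,2]$. For $H\in(0,1)$, the integral
\begin{align*}
Y^{H,\beta}_t=\int_\R\left[(t-s)_+^{H-1/\beta}-(-s)_+^{H-1/\beta}\right]dZ^\beta_s
\end{align*}
defines an $H$-self-similar process, the linear fractional stable motion. Mies and Podolskij \cite{MP} consider a sum of independent processes of this type,
\begin{align}\label{eq:model}
X_t=\sum_{j=1}^q b_jY_t^{H_j,\beta_j},\qquad b_j>0,\qquad H_1<H_j\ \text{ for } j\geq2,
\end{align}
observed at $n$ points of a grid with mesh $\Delta_n\to0$. They establish a central limit theorem for multiscale moving averages \cite[Theorem 2.3]{MP}, and deduce from it the asymptotic normality of two moment estimators \cite[Theorems 3.1 and 3.2]{MP}. We prove all three results from first principles.

The original proof of the central limit theorem uses moment expansions up to fourth order, derived from It\^o's formula. It bounds autocovariances separately for $\beta\leq1$ and $\beta>1$, using a cancellation due to symmetry, and concludes by a double limit over $m$-dependent approximations. We replace these steps by two observations. First, if the noise is resampled on one unit interval, the change of a smooth functional has an $L_2$ norm which is summable over the intervals and already has the size of the final normalization. This reduces the theorem to the Lindeberg--Feller theorem. Second, if the Gaussian part $G$ and the stable part $J$ are small, then $f(G+J)$ equals $f(G)+f(J)$ up to a negligible error. This identifies the limiting variances.

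For the estimators, the original proofs control rescaled Jacobian matrices and apply a general contraction theorem. We use instead that each term of the characteristic exponent is log-linear in suitable parameters. One expansion and Brouwer's fixed point theorem then cover both estimators.

Some formulas in \cite{MP} are incorrect as printed, and we prove corrected versions. This concerns constants in the asymptotic variances, and the rows of the rate matrices that belong to the scale parameters. The identifiability conditions and the rates for all $H_j$ and $\beta_j$ are unchanged. Section \ref{sec:discussion} lists the changes and gives a counterexample to the printed rate for the leading scale parameter. All references to \cite{MP} are to the arXiv version of August 2022.

\subsection{Related work}

We know of no proof of the multiscale theorem other than the original one. The general tools that we use are classical, and our contribution is the way they are applied here.

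\medskip\noindent
(i) \textbf{Stable moving averages.}
For a single stable component, central limit theorems for bounded functionals are due to Hsing \cite{Hsing}, Pipiras and Taqqu \cite{PT} and Wu \cite{Wu03}. Our summability condition \eqref{eq:K} is of the type used in these papers. High-frequency versions are given in \cite{BHP}, proofs by Malliavin calculus and Stein's method in \cite{BPT,ALT}, and recent results on power functionals in \cite{SS}. These works do not address mixtures of Gaussian and stable components with vanishing scales.

\medskip\noindent
(ii) \textbf{Physical dependence.}
Measuring dependence by resampling one innovation is the idea of Wu \cite{Wu05}, and it is closely related to the projective criterion of Hannan \cite{Hannan}. Approximation by conditioning on finitely many innovations is used in \cite{LL,EVW}. Our Lemma \ref{lem:shift} is a variant of these results for triangular arrays, and we include its proof.

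\medskip\noindent
(iii) \textbf{Estimating equations.}
The estimators and the triangular form of their rate matrices are taken from \cite{MP}, where the smooth threshold is adapted from \cite{Mies} and the theory of estimating equations from \cite{JS}. The use of Brouwer's theorem to find a root goes back at least to Aitchison and Silvey \cite{AS}. A logarithmic loss in the estimation of the scale is known for fractional Brownian motion \cite{BF}, and it also appears for a single fractional stable motion in \cite{MOP}.

\subsection{Outline of the paper}

Section \ref{sec:MA} states the limit theorems for moving averages, and Section \ref{sec:est} those for the estimators. Appendix \ref{app:general} contains two general lemmas. The theorems are proved in Appendix \ref{app:proofs}.

\subsection{Notation}

The Euclidean norm and its operator norm are denoted by $\|\cdot\|$. We put $\cut{x}=1\wedge\|x\|$, which is subadditive in $x$. The relation $x_n\ll y_n$ stands for $x_n=o(y_n)$, and $x_n\simeq y_n$ for $x_n=(1+o(1))y_n$. A random variable is $o_{L_2}(x_n)$ if its $L_2$ norm is $o(x_n)$. The letter $C$ is used for constants that do not depend on $n$.

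\section{Limit theorems for multiscale moving averages}\label{sec:MA}

Let $V^1,\dots,V^{q_1}$ be standard Brownian motions and let $Z^1,\dots,Z^{q_2}$ be standard symmetric stable motions with indices $\beta_j\in(0,2)$, all independent. For kernels $h_i,g_j:(-\infty,0)\to\R^d$ and $t\in\Z$, put
\begin{align*}
G^i_t=\int_{-\infty}^t h_i(s-t)\,dV^i_s,\qquad J^j_t=\int_{-\infty}^t g_j(s-t)\,dZ^j_s.
\end{align*}
Given bounded sequences $a_{n,i},b_{n,j}\geq0$, the multiscale array is
\begin{align*}
X_{t,n}=G_{t,n}+J_{t,n},\qquad G_{t,n}=\sum_i a_{n,i}G^i_t,\qquad J_{t,n}=\sum_j b_{n,j}J^j_t.
\end{align*}
Our standing assumption on the kernels is that, with $I_m=(-m-1,-m)$,
\begin{align}\label{eq:K}
\sum_{m\geq0}\tau_m<\infty,\qquad
\tau_m=\sum_i\Big(\int_{I_m}\|h_i\|^2\Big)^{1/2}+\sum_j\Big(\int_{I_m}\|g_j\|^{\beta_j}\Big)^{1/2}.
\end{align}
Let $\sigma$ be an upper bound for the $L_2$ norms of all coordinates of the $h_i$, and set
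\begin{align*}
A_n=\sum_i a_{n,i}^2,\qquad B_n=\sum_j b_{n,j}^{\beta_j},\qquad e_n(x)=\exp\Big(-\frac{x^2}{2d\sigma^2A_n}\Big).
\end{align*}
We write $\F_0$ for the space of $f\in C^2(\R^d)$ with $f(0)=0$, $Df(0)=0$ and $\|f\|_{C^2}=\max_{j\leq2}\|D^jf\|_\infty<\infty$. For $\eta>0$, the subspace $\F_\eta$ consists of those $f$ that vanish on $\{\|x\|<\eta\}$. The statistic of interest is
\begin{align*}
S_n(f)=\frac1n\sum_{t=1}^n\left[f(X_{t,n})-\E f(X_{t,n})\right].
\end{align*}

\begin{theorem}[Variance bound]\label{thm:var}
Let $0<\eta'<\eta$. There is a constant $C$ such that
\begin{align*}
n\Var S_n(f)\leq C\|f\|_{C^2}^2\cdot
\begin{cases}A_n^2+B_n,& f\in\F_0,\\ A_ne_n(\eta')+B_n,& f\in\F_\eta.\end{cases}
\end{align*}
\end{theorem}

To describe the limits, let $Q_t(f)=\frac12(G^1_t)^TD^2f(0)G^1_t$, and let $\nu_t$ be the L\'evy measure of the stable vector $(J^1_0,J^1_t)$. Define
\begin{align*}
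\gamma^2(f)=\sum_{t\in\Z}\Cov(Q_0(f),Q_t(f)),\qquad
\zeta^2(f)=\sum_{t\in\Z}\int f(x)f(y)\,\nu_t(dx,dy).
\end{align*}
The cases of the next theorem are numbered as in \cite[Theorem 2.3]{MP}.

\begin{theorem}[Central limit theorem]\label{thm:clt}
Let $f\in\F_0$.
\begin{itemize}
\item[(i--ii)] If all sequences $a_{n,i}$ and $b_{n,j}$ converge, and $X_{t,\infty}=\lim_nX_{t,n}$, then
\[\sqrt n\,S_n(f)\wconv\mathcal N\Big(0,\sum_{t\in\Z}\Cov\big(f(X_{0,\infty}),f(X_{t,\infty})\big)\Big).\]
\end{itemize}
In the remaining cases, suppose that $A_n\simeq a_{n,1}^2\to0$ and $B_n\simeq b_{n,1}^{\beta_1}\to0$.
\begin{itemize}
\item[(iii)] If $A_n^2\ll B_n$ and $nB_n\to\infty$, then $\sqrt{n/B_n}\,S_n(f)\wconv\mathcal N(0,\zeta^2(f))$.
\item[(iv)] If $B_n\ll A_n^2$ and $nA_n^2\to\infty$, then $\sqrt n\,S_n(f)/A_n\wconv\mathcal N(0,\gamma^2(f))$.
\item[(v)] Let $f_1\in\F_0$, $f_2\in\F_\eta$ and $0<\eta'<\eta$. If $e_n(\eta')\ll B_n\ll A_n^2$ and $nB_n\to\infty$, then
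\[\sqrt n\,\Big(\frac{S_n(f_1)}{A_n},\frac{S_n(f_2)}{\sqrt{B_n}}\Big)\wconv\mathcal N\big(0,\diag(\gamma^2(f_1),\zeta^2(f_2))\big).\]
\end{itemize}
In each case, the series in the limit converge absolutely.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 2.3]{MP} imply ours, once the dominant components are labelled first. The kernels there satisfy $h_i\in L_2$, $g_j\in L_{\beta_j}$ and $\|h_i(x)\|^2+\|g_j(x)\|^{\beta_j}=O(|x|^{\delta^\star})$ at infinity, with $\delta^\star<-2$. Hence $\tau_m=O(m^{\delta^\star/2})$ is summable. The test functions there are even and of class $C^5$, and $\eta'$ is written as $\lambda\eta$. In the original cases (i) and (ii), exactly one coefficient has a nonzero limit.
\end{remark}

\section{Estimation of the mixed process}\label{sec:est}

We return to model \eqref{eq:model}. Its increments of order $k$ at lag $\gamma\in\N$ are
\[X_{l,n,\gamma}=\sum_{i=0}^k(-1)^i\binom ki X_{(l-i\gamma)\Delta_n}.\]
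Let $Y^j_{l,\gamma}$ be the corresponding increment of $b_jY^{H_j,\beta_j}$ with mesh $1$, and define $\tb_j$ by $\E\exp(iY^j_{0,1})=\exp(-\tb_j)$. By self-similarity,
\begin{align*}
\E\exp(ivX_{l,n,\gamma})=e^{-\psi_n(v,\gamma;\theta)},\qquad
\psi_n(v,\gamma;\theta)=\sum_{j=1}^q\tb_j|v|^{\beta_j}(\gamma\Delta_n)^{\beta_jH_j}.
\end{align*}
Here $\theta\in\R^d$ lists the unknown entries of $(\tb_j,H_j,\beta_j)_{j\leq q}$. Unless stated otherwise, all quantities are evaluated at the true value $\theta_0$.

For $r=1,\dots,d$, fix $\lambda_r\neq0$, $\gamma_r\in\N$ and a Schwartz function $\varphi_r$ with $\varphi_r'(0)=0$. Let $u_n(\theta)=w_n\Delta_n^{-H_1(\theta)}$, where $0<w_n\to w$, and write $u_n=u_n(\theta_0)$. Both estimators of \cite{MP} are roots of a function of the form
\begin{align}\label{eq:F}
F_n(\theta)_r=\frac1n\sum_{l=1}^n\varphi_r\big(u_n(\theta)\lambda_rX_{l,n,\gamma_r}\big)
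-\int\widehat\varphi_r(v)\,e^{-\psi_n(u_n(\theta)\lambda_rv,\gamma_r;\theta)}\,dv,
\end{align}
with $\widehat\varphi_r(v)=\frac1{2\pi}\int\cos(vx)\varphi_r(x)\,dx$. The integral is the expectation of the sample mean under $\theta$. It remains meaningful for $\beta_j>2$, so that, as in \cite{MP}, $F_n$ is defined and continuous on a full neighbourhood of $\theta_0$.

The rates and the limiting derivatives are built from
\begin{align*}
M^j_n&=\begin{pmatrix}1&-\tb_j\beta_j\log\Delta_n&-\tb_j\log u_n\\0&1&-H_j/\beta_j\\0&0&1\end{pmatrix},\\
P_j(y,\gamma)&=|y|^{\beta_j}\gamma^{\beta_jH_j}\big(1,\ \tb_j\beta_j\log\gamma,\ \tb_j\log|y|\big),\\
W_{r,j}&=\int\widehat\varphi_r(v)\exp\big(-\tb_1|w\lambda_rv|^{\beta_1}\gamma_r^{\beta_1H_1}\big)P_j(\lambda_rv,\gamma_r)\,dv.
\end{align*}
If $\beta_j$ is known, we delete the third row and column of $M_n^j$ and the third entry of $P_j$. Finally, put
\[L_n=|\log\Delta_n|,\qquad c_{n,j}=(u_n\Delta_n^{H_j})^{\beta_j},\qquad U^j_l=(U^j_{l,r})_{r\leq d}=(\lambda_rY^j_{l,\gamma_r})_{r\leq d}.\]

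\subsection{Adaptive moment equations}

Here all $d=3q$ parameters are unknown, $w_n=1$, and every $\varphi_r$ equals the same even function $f$. Set
\begin{align*}
\kappa_{n,j}=\frac{\Delta_n^{\beta_j(H_1-H_j)}}{\sqrt n},\qquad W=(W_{r,j})_{r\leq d,\,j\leq q},\qquad
\Sigma_{rr'}=\sum_{t\in\Z}\Cov\big(f(U^1_{0,r}),f(U^1_{t,r'})\big).
\end{align*}

\begin{theorem}\label{thm:gmm}
Assume that $W$ is invertible, and that $k>H_j+1/\beta_j$ and $\kappa_{n,j}L_n^2\to0$ for all $j$. Then there are random vectors $\widehat\theta_n$ with $\P(F_n(\widehat\theta_n)=0)\to1$ and
\begin{align}\label{eq:an}
C_n^{-1}(\widehat\theta_n-\theta_0)\wconv\mathcal N\big(0,W^{-1}\Sigma(W^{-1})^T\big),\qquad
C_n=\diag\big(\kappa_{n,j}M^j_n\big)_{j\leq q}.
\end{align}
\end{theorem}

\subsection{Smooth thresholds}

Now let $q=4$, where $\beta_1=\beta_2=2$ is known, so that $d=10$. The other two components satisfy $\beta_3,\beta_4<2$ and $\beta_3(H_3-H_1)<\beta_4(H_4-H_1)$. In \cite{MP}, their Hurst indices are called $\overline H_1$ and $\overline H_2$.

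Take $\varphi_r=f_1$ for $r\leq4$ and $\varphi_r=f_2$ for $r\geq5$, where $f_2$ vanishes on $[-\eta,\eta]$. The scaling sequence satisfies
\begin{align}\label{eq:w}
\Delta_n^\epsilon\ll w_n\leq\frac{\eta}{9\sigma\sqrt{L_n}}\qquad\text{for all }\epsilon>0.
\end{align}
Here $\sigma^2\geq\max_{j\leq2,\,r\leq10}\Var U^j_{0,r}$, so that $\sigma$ is the kernel bound of Section \ref{sec:MA}. Set
\begin{align*}
\kappa_{n,j}=\frac{\Delta_n^{2(H_1-H_j)}}{\sqrt n}\quad(j=1,2),\qquad
\kappa_{n,j}=\frac{\sqrt{c_{n,3}}}{\sqrt n\,c_{n,j}}\quad(j=3,4).
\end{align*}
Let $W$ be block diagonal with blocks $(W_{r,j})_{r\leq4,\,j\leq2}$ and $(W_{r,j})_{r\geq5,\,j\geq3}$. Let $\Sigma$ be block diagonal with entries
\begin{align*}
\Sigma_{rr'}&=\tfrac12f_1''(0)^2\sum_{t\in\Z}\Cov(U^1_{0,r},U^1_{t,r'})^2,&&r,r'\leq4,\\
\Sigma_{rr'}&=\sum_{t\in\Z}\int f_2(x_r)f_2(y_{r'})\,\nu_t(dx,dy),&&r,r'\geq5,
\end{align*}
where $\nu_t$ is the L\'evy measure of $(U^3_0,U^3_t)$.

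\begin{theorem}\label{thm:threshold}
Let $\Delta_n$ be of exact order $n^{-\rho}$ for some $\rho>0$. Assume that $W$ is invertible, that $k>H_j+1/\beta_j$ for all $j$, and that
\begin{align}\label{eq:ident}
H_2-H_1<\frac1{4\rho},\qquad H_3-H_1<\frac1{\rho\beta_3},\qquad
H_4-H_1<\frac1{2\rho\beta_4}+\frac{\beta_3(H_3-H_1)}{2\beta_4}.
\end{align}
Then there are random vectors $\widehat\theta_n$ with $\P(F_n(\widehat\theta_n)=0)\to1$ that satisfy \eqref{eq:an}, with the present $\kappa_{n,j}$, $W$ and $\Sigma$.
\end{theorem}

\begin{remark}\label{rem:all}
Let $K_n\to\infty$ with $K_nL_n^2\max_j\kappa_{n,j}\to0$. In both theorems, the proof gives \eqref{eq:an} for every sequence of roots such that $\P(\|C_n^{-1}(\widehat\theta_n-\theta_0)\|\leq K_n)\to1$.
\end{remark}

\subsection{Discussion}\label{sec:discussion}

Theorems \ref{thm:gmm} and \ref{thm:threshold} have the hypotheses of \cite[Theorems 3.1 and 3.2]{MP}. We have spelled out the meaning of $\sigma$ and the condition $f_1'(0)=0$, both of which enter there through the central limit theorem. Our matrices $W$ arise from the original ones by subtracting $H_j/\beta_j$ times the $H_j$-derivative from the $\beta_j$-derivative. Invertibility is therefore the same condition, but the covariance in \eqref{eq:an} must be computed with our $W$.

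The variances also differ by constants. In \cite{MP}, the factors $a^{-2}$ and $b^{-\beta_{j^\star}/2}$ in cases (i) and (ii) should be squared. The Gaussian factor $1/4$ should be $1/2$, because $\Var(\xi^2/2)=1/2$ for a standard normal $\xi$. Moreover, the scales $b_j$ have to be included in $\Sigma$.

The substantial difference lies in the first rows of the blocks $M^j_n$. The other rows and the factors $\kappa_{n,j}$ agree with \cite{MP}. In particular, the original statements assert that $\tb_1$ is estimated at rate $\sqrt n$, whereas \eqref{eq:an} gives
\begin{align}\label{eq:log}
\sqrt n\,\big(\tb_1(\widehat\theta_n)-\tb_1\big)=\tb_1\beta_1L_n\cdot\sqrt n\,\big(H_1(\widehat\theta_n)-H_1\big)+O_\P(1).
\end{align}
This logarithm agrees with the lower bound of \cite{BF}. It is lost in the proof of \cite[Lemma B.10]{MP}, where the even function $xf'(x)$ is treated as odd.

The following example shows that no choice of roots avoids it. In Theorem \ref{thm:gmm}, take $q=1$, $\theta_0=(1,\frac12,2)$, $\Delta_n=1/n$, $k=2$, $f(x)=e^{-x^2/2}$ and $(\lambda_r,\gamma_r)=(\sqrt2,1),(1,1),(1,2)$. By a change of variables, the rows of $W$ are positive multiples of
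\[\big(1,\,0,\,c+\tfrac12\log\tfrac45\big),\qquad\big(1,\,0,\,c+\tfrac12\log\tfrac23\big),\qquad\big(1,\,2\log2,\,c+\tfrac12\log\tfrac25\big)\]
for a constant $c$, with the same multiple in rows 1 and 3. Thus $W$ is invertible, and the difference of these two rows is proportional to $(0,1,-\frac14)$, the second row of $M_n^1$. The limiting variance of $\sqrt n(H_1(\widehat\theta_n)-\frac12)$ is therefore a positive multiple of that of $\sqrt n(F_n(\theta_0)_1-F_n(\theta_0)_3)$. Let $R_{rr'}(t)$ be the correlation of $U^1_{0,r}$ and $U^1_{t,r'}$. Projection on the second Wiener chaos bounds the latter variance from below by a positive multiple of
\[\sum_{t\in\Z}\big[R_{11}(t)^2+R_{33}(t)^2-2R_{13}(t)^2\big]=\tfrac32+\tfrac74-2\cdot\tfrac34>0.\]
A sequence of roots with $\sqrt n(\widehat\theta_n-\theta_0)=O_\P(1)$ would fall under Remark \ref{rem:all} with $K_n=L_n^2$, and would thus contradict \eqref{eq:log}.

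\appendix

\section{Two general lemmas}\label{app:general}

Let $(\varepsilon_s)_{s\in\Z}$ be i.i.d.\ random elements, and let $Y_{t,n}=\phi_n(\varepsilon_t,\varepsilon_{t-1},\dots)$ for bounded measurable real functions $\phi_n$. We write $Y^{(m)}_{t,n}$ for the same variable with $\varepsilon_{t-m}$ replaced by an independent copy.

\begin{lemma}\label{lem:shift}
Suppose that $\|Y_{0,n}-Y^{(m)}_{0,n}\|_{L_2}\leq\delta_m$ for all $n$ and all $m\geq0$, where $\sum_m\delta_m<\infty$. Then $T_n=n^{-1/2}\sum_{t=1}^n(Y_{t,n}-\E Y_{t,n})$ satisfies $\Var T_n\leq(\sum_m\delta_m)^2$.

If moreover $\|\phi_n\|_\infty\ll\sqrt n$ and $\Cov(Y_{0,n},Y_{t,n})\to R(t)$ for each $t$, then $\sum_t|R(t)|<\infty$ and $T_n\wconv\mathcal N(0,\sum_{t\in\Z}R(t))$.
\end{lemma}

\begin{proof}
We center $Y_{t,n}$ and drop the index $n$. By martingale convergence, $Y_t=\sum_{m\geq0}D_{t,m}$ in $L_2$, where
\begin{align*}
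D_{t,m}&=\E[Y_t\mid\varepsilon_{t-m},\dots,\varepsilon_t]-\E[Y_t\mid\varepsilon_{t-m+1},\dots,\varepsilon_t]\\
&=\E[Y_t-Y_t^{(m)}\mid\varepsilon_{t-m},\dots,\varepsilon_t].
\end{align*}
Hence $\|D_{t,m}\|_{L_2}\leq\delta_m$. The variable $D_{t,m}$ is a function of $\varepsilon_{t-m},\dots,\varepsilon_t$ whose integral over the first argument is zero. Consequently, $D_{t,m}$ and $D_{t',m'}$ are orthogonal unless $t-m=t'-m'$. It follows that
\[|\Cov(Y_0,Y_t)|\leq\sum_m\delta_m\delta_{m+|t|}.\]
The sum of the right-hand side over $t\in\Z$ is $(\sum_m\delta_m)^2$, which proves the variance bound. Under the additional assumptions, dominated convergence gives $\Var T_n\to\sum_tR(t)$.

Choose integers $p=p_n\leq n$ with $p\to\infty$ and $p\|\phi_n\|_\infty\ll\sqrt n$. Split $\{1,\dots,n\}$ into at most $2n/p$ intervals $I$ of length at most $p$, and put
\[\xi_I=n^{-1/2}\sum_{t\in I}\E[Y_t\mid\varepsilon_s,\ s\in I].\]
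The difference $T_n-\sum_I\xi_I$ is the sum of those $n^{-1/2}D_{t,m}$ for which $t$ is among the first $m$ points of its interval. For fixed $m$ these terms are orthogonal, and there are at most $n(1\wedge2m/p)$ of them. Thus
\[\Big\|T_n-\sum_I\xi_I\Big\|_{L_2}\leq\sum_m\delta_m\sqrt{1\wedge2m/p}\to0.\]
The $\xi_I$ are independent and centered, $\max_I\|\xi_I\|_\infty\to0$, and the variance of their sum tends to $\sum_tR(t)$. The Lindeberg--Feller theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:root}
Let $K_n\to\infty$, and let $\Phi_n$ be random continuous maps from the ball $\{z\in\R^d:\|z\|\leq K_n\}$ to $\R^d$. Suppose that $\Phi_n(0)=O_\P(1)$ and that, for an invertible matrix $W$,
\begin{align}\label{eq:lin}
\sup_{\|z\|\leq K_n}\frac{\|\Phi_n(z)-\Phi_n(0)-Wz\|}{1+\|z\|}=o_\P(1).
\end{align}
Then there are random points $z_n$ of the ball with $\P(\Phi_n(z_n)=0)\to1$. Every such sequence satisfies $z_n=-W^{-1}\Phi_n(0)+o_\P(1)$.
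\end{lemma}

\begin{proof}
The zeros of $\Phi_n$ are the fixed points of $\Gamma_n(z)=z-W^{-1}\Phi_n(z)$. Uniformly on the ball,
\[\|\Gamma_n(z)+W^{-1}\Phi_n(0)\|\leq o_\P(1)(1+\|z\|).\]
With probability tending to one, $\Gamma_n$ therefore maps the ball into itself and has a fixed point by Brouwer's theorem. A measurable choice is the lexicographically smallest point of the compact zero set, with $z_n=0$ if this set is empty. At fixed points, the display gives first $z_n=O_\P(1)$ and then the expansion.
\end{proof}

\section{Proofs of the main results}\label{app:proofs}

\subsection{Tail estimates}

Each coordinate of $G_{t,n}$ has variance at most $\sigma^2A_n$, so a union bound gives
\begin{align}\label{eq:gauss}
\P(\|G_{t,n}\|\geq x)\leq2d\,e_n(x).
\end{align}
If a real variable $\xi$ has characteristic function $e^{-\Psi}$ with $\Psi\geq0$, the usual truncation inequality reads
\begin{align}\label{eq:trunc}
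\P(|\xi|>x)\leq\frac x2\int_{-2/x}^{2/x}(1-e^{-\Psi(v)})\,dv\leq2\sup_{|v|\leq2/x}\Psi(v).
\end{align}

\begin{lemma}\label{lem:stable}
Let $\beta<2$ and $\xi=\int g\,dZ^\beta$, where $g\in L_\beta$ is vector-valued. Then $\E\cut{\xi}^2\leq C\int\|g\|^\beta$, where $C$ depends only on $\beta$ and the dimension. If $\nu$ is the L\'evy measure of $\xi$, and $\phi$ is continuous with $|\phi(x)|\leq C\cut{x}^2$, then $b^{-\beta}\E\phi(b\xi)\to\int\phi\,d\nu$ as $b\downarrow0$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:trunc} to each coordinate gives $\P(\|\xi\|>x)\leq Cx^{-\beta}\int\|g\|^\beta$. The first claim follows by integrating against $2x\,dx$ over $(0,1)$.

For the second claim we use the small-time limit \cite[Corollary 8.9]{Sato}: a L\'evy process $(\xi_t)$ with L\'evy measure $\nu$ satisfies $t^{-1}\E\phi(\xi_t)\to\int\phi\,d\nu$ as $t\downarrow0$, for all bounded continuous $\phi$ that vanish near zero. Here $b\xi$ has the law of $\xi_{b^\beta}$. Cutting off a general $\phi$ continuously within the ball of radius $\epsilon$ changes $b^{-\beta}\E\phi(b\xi)$ by at most $Cb^{-\beta}\epsilon^2\E\cut{b\xi/\epsilon}^2\leq C\epsilon^{2-\beta}$. It changes $\int\phi\,d\nu$ by at most $C\int_{\|x\|\leq\epsilon}\|x\|^2d\nu$. Both errors vanish as $\epsilon\to0$.
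\end{proof}

In particular, $\E\cut{J_{t,n}}^2\leq CB_n$. We also note that every $f\in\F_0$ with $\|f\|_{C^2}\leq1$ satisfies
\[|f(x)|\leq\cut{x}^2,\qquad\|Df(x)\|\leq\cut{x},\qquad|f(x)-f(y)|\leq2\cut{x-y}.\]

\subsection{The resampling estimate}

Let $\varepsilon_s$ collect the increments of all driving processes on $[s-1,s]$. Then $f(X_{t,n})$ has the form considered in Lemma \ref{lem:shift}.

\begin{lemma}\label{lem:couple}
Let $0<\eta'<\eta$. There is a constant $C$ such that, for all $m$ and $n$,
\begin{align*}
\|f(X_{0,n})-f(X^{(m)}_{0,n})\|_{L_2}\leq C\tau_m\|f\|_{C^2}\cdot
\begin{cases}(A_n^2+B_n)^{1/2},&f\in\F_0,\\(A_ne_n(\eta')+B_n)^{1/2},&f\in\F_\eta.\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
Let $\|f\|_{C^2}\leq1$, and write $X_{0,n}=G+J$ and $X^{(m)}_{0,n}=G'+J'$. The pairs $(G,G')$ and $(J,J')$ are independent, and the differences $G-G'$ and $J-J'$ involve only integrals over $I_m$. By Gaussianity and Lemma \ref{lem:stable}, for every $p<\infty$,
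\begin{align*}
\|G-G'\|_{L_p}\leq C_p\tau_m\sqrt{A_n},\qquad\|\cut{J-J'}\|_{L_2}\leq C\tau_m\sqrt{B_n}.
\end{align*}
Changing one part at a time, we have
\begin{align}\label{eq:two}
|f(G+J)-f(G'+J')|\leq2\cut{J-J'}+\|G-G'\|\sup_{\|x\|\leq N}\|Df(x+J)\|,
\end{align}
where $N=\|G\|\vee\|G'\|$. The supremum is at most $N+\cut{J}$. By independence, and because $A_n$ is bounded, $\|G-G'\|\cut{J}$ has $L_2$ norm at most $C\tau_m\sqrt{B_n}$. By the Cauchy--Schwarz inequality, $\|G-G'\|N$ has $L_2$ norm at most $C\tau_mA_n$. This proves the first bound.

Now let $f\in\F_\eta$ and fix $\eta''\in(\eta',\eta)$. If $N<\eta''$, the supremum in \eqref{eq:two} vanishes unless $\|J\|>\eta-\eta''$. It is therefore at most $\mathbf 1_{\{N\geq\eta''\}}+C\cut{J}$. H\"older's inequality and \eqref{eq:gauss} give
\[\E\big[\|G-G'\|^2\mathbf 1_{\{N\geq\eta''\}}\big]\leq C\tau_m^2A_n\,\P(N\geq\eta'')^{(\eta'/\eta'')^2}\leq C\tau_m^2A_ne_n(\eta').\qedhere\]
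\end{proof}

Theorem \ref{thm:var} follows from Lemma \ref{lem:couple} and the first part of Lemma \ref{lem:shift}.

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
In cases (i--ii), (iii), (iv) and (v), respectively, we apply Lemma \ref{lem:shift} to
\begin{align*}
Y_{t,n}=f(X_{t,n}),\qquad\frac{f(X_{t,n})}{\sqrt{B_n}},\qquad\frac{f(X_{t,n})}{A_n},\qquad
\alpha_1\frac{f_1(X_{t,n})}{A_n}+\alpha_2\frac{f_2(X_{t,n})}{\sqrt{B_n}}.
\end{align*}
Here $\alpha_1,\alpha_2\in\R$ are arbitrary, as required by the Cram\'er--Wold device. In each case $\|Y_{0,n}\|_\infty\ll\sqrt n$, and Lemma \ref{lem:couple} allows us to take $\delta_m=C\tau_m$. It remains to find the limit of $\Cov(Y_{0,n},Y_{t,n})$ for fixed $t$. In case (i--ii), bounded convergence suffices.

In the other cases, we use that every $f\in\F_0$ satisfies
\[|f(x+y)-f(x)-f(y)|=\Big|\int_0^1[Df(sx+y)-Df(sx)]\,x\,ds\Big|\leq C\|x\|\cut{y}.\]
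By independence, $f(X_{t,n})-f(G_{t,n})-f(J_{t,n})$ has $L_2$ norm at most $C\sqrt{A_nB_n}$. By Lemma \ref{lem:stable}, $f(J_{t,n})-f(b_{n,1}J^1_t)$ has $L_2$ norm at most $C(B_n-b_{n,1}^{\beta_1})^{1/2}$. Hence
\begin{align}\label{eq:split}
f(X_{t,n})=f(G_{t,n})+f(b_{n,1}J^1_t)+o_{L_2}(\sqrt{B_n}),
\end{align}
and the two leading terms are independent processes.

Taylor's formula and dominated convergence show that $f(G_{t,n})=A_nQ_t(f)+o_{L_2}(A_n)$. In case (v), \eqref{eq:gauss} also gives $f_2(G_{t,n})=o_{L_2}(\sqrt{B_n})$. For the stable term, Lemma \ref{lem:stable} yields $\E f(b_{n,1}J^1_t)=O(B_n)$ and therefore
\[\Cov\big(f(b_{n,1}J^1_0),f(b_{n,1}J^1_t)\big)=B_n\int f(x)f(y)\,\nu_t(dx,dy)+o(B_n).\]
Up to $o_{L_2}(1)$, the variable $Y_{t,n}$ in cases (iii), (iv) and (v) thus equals
\[\frac{f(b_{n,1}J^1_t)}{\sqrt{B_n}},\qquad Q_t(f),\qquad\alpha_1Q_t(f_1)+\alpha_2\frac{f_2(b_{n,1}J^1_t)}{\sqrt{B_n}},\]
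respectively. These variables are bounded in $L_2$, and their autocovariances converge to the summands of $\zeta^2(f)$, $\gamma^2(f)$ and $\alpha_1^2\gamma^2(f_1)+\alpha_2^2\zeta^2(f_2)$.
\end{proof}

\subsection{Asymptotic normality of the estimators}

\begin{proof}[Proof of Theorems \ref{thm:gmm} and \ref{thm:threshold}]
In both settings $\kappa_{n,j}L_n^2\to0$. Indeed, under \eqref{eq:w} and \eqref{eq:ident} each $\kappa_{n,j}$ is bounded by a positive power of $\Delta_n$. Fix $K_n$ as in Remark \ref{rem:all}.

Put $\mu_{n,j}=\sqrt n\,\kappa_{n,j}c_{n,j}$. In Theorem \ref{thm:gmm} we have $\mu_{n,j}=1$, and we set $\overline\mu_{n,r}=1$ for all $r$. In Theorem \ref{thm:threshold} we have $\mu_{n,j}=w_n^2$ for $j\leq2$ and $\mu_{n,j}=\sqrt{c_{n,3}}$ for $j\geq3$. There we set $\overline\mu_{n,r}=w_n^2$ for $r\leq4$ and $\overline\mu_{n,r}=\sqrt{c_{n,3}}$ for $r\geq5$. Define
\[\Phi_n(z)_r=\frac{\sqrt n}{\overline\mu_{n,r}}F_n(\theta_0+C_nz)_r,\qquad\|z\|\leq K_n.\]
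By Lemma \ref{lem:root}, it suffices to prove that $\Phi_n(0)\wconv\mathcal N(0,\Sigma)$ and that \eqref{eq:lin} holds. All error terms below are uniform in $\|z\|\leq K_n$.

\medskip\noindent
\underline{The value at the true parameter:}
As a process in $l$, the vector $(u_n\lambda_rX_{l,n,\gamma_r})_{r\leq d}$ has the law of $\sum_jc_{n,j}^{1/\beta_j}U^j_l$. The $r$-th coordinate of $U^j$ is a moving average with kernel
\[x\mapsto b_j\lambda_r\sum_{i=0}^k(-1)^i\binom ki(-x-i\gamma_r)_+^{H_j-1/\beta_j}.\]
This kernel is locally in $L_{\beta_j}$ and is $O(|x|^{H_j-1/\beta_j-k})$ at infinity, so $k>H_j+1/\beta_j$ implies \eqref{eq:K}. We are thus in the setting of Section \ref{sec:MA}, with $A_n=\sum_{\beta_j=2}c_{n,j}$ and $B_n=\sum_{\beta_j<2}c_{n,j}$.

In Theorem \ref{thm:gmm}, $c_{n,1}=1$ and $c_{n,j}\to0$ for $j\geq2$. In Theorem \ref{thm:threshold}, $A_n\simeq w_n^2$, $B_n\simeq c_{n,3}$, $nB_n\simeq\kappa_{n,3}^{-2}\to\infty$, and for large $n$
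\begin{align}\label{eq:orders}
e_n(0.8\eta)\leq\Delta_n^2\ll B_n\ll A_n^2.
\end{align}
This follows from \eqref{eq:w}, because $0.8^2\cdot81/20>2$ and $0<\beta_3(H_3-H_1)<2$. We apply Theorem \ref{thm:clt}(i--ii), respectively (v), to linear combinations of the functions $x\mapsto\varphi_r(x_r)-\varphi_r(0)$. This gives $\Phi_n(0)\wconv\mathcal N(0,\Sigma)$.

\medskip\noindent
\underline{The random part:}
Let $\theta=\theta_0+C_nz$ and $s=u_n(\theta)/u_n$. Since $|\log s|\leq CL_n\kappa_{n,1}K_n$, we have $|s-1|\leq\epsilon_n$ for a deterministic sequence $\epsilon_n\to0$. Fix $r$, and put $\varphi_{r,s}(x)=\varphi_r(sx_r)-\varphi_r(0)$ and $\Psi_\vartheta(v)=\psi_n(su_n\lambda_rv,\gamma_r;\vartheta)$. Then \eqref{eq:F} becomes
\begin{align}\label{eq:dec}
F_n(\theta)_r=S_n(\varphi_{r,s})+\int\widehat\varphi_r(v)\,[\Psi_\theta(v)-\Psi_{\theta_0}(v)]\,E_n(v)\,dv,
\end{align}
where
\[E_n(v)=\int_0^1\exp\big(-(1-t)\Psi_{\theta_0}(v)-t\Psi_\theta(v)\big)\,dt\in[0,1].\]
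For $s$ near $1$, the functions $\partial_s\varphi_{r,s}(x)=x_r\varphi_r'(sx_r)$ form a bounded subset of $\F_0$. They lie in $\F_{0.9\eta}$ if $\varphi_r$ is the threshold $f_2$. Theorem \ref{thm:var}, together with \eqref{eq:orders} in the threshold setting, yields
\begin{align}\label{eq:random}
\E\sup_{|s-1|\leq\epsilon_n}|S_n(\varphi_{r,s})-S_n(\varphi_{r,1})|
\leq\int_{1-\epsilon_n}^{1+\epsilon_n}\E|S_n(\partial_s\varphi_{r,s})|\,ds
\leq C\epsilon_n\frac{\overline\mu_{n,r}}{\sqrt n}.
\end{align}
Thus the first term of \eqref{eq:dec} contributes $\Phi_n(0)_r+o_\P(1)$ to $\Phi_n(z)_r$.

\medskip\noindent
\underline{The characteristic exponent:}
Let $T_j(y;\theta)$ be the $j$-th summand of $\psi_n(u_ny,\gamma_r;\theta)$, and let $z^j=(z_1,z_2,z_3)^T$ be the $j$-th block of $z$. If $\beta_j$ is known, we omit $z_3$ and read it as zero. We drop the index $j$ for a moment, write $\kappa=\kappa_{n,j}$, and mark the entries of $\theta$ by a prime. The definition of $M^j_n$ gives
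\begin{align*}
\beta'-\beta&=\kappa z_3,\qquad\beta'H'-\beta H=\kappa\beta z_2+O(\kappa^2\|z\|^2),\\
\log(\tb'/\tb)&=\kappa\big(z_1/\tb-\beta z_2\log\Delta_n-z_3\log u_n\big)+O(\kappa^2L_n^2\|z\|^2).
\end{align*}
Now $\log T(y;\theta)=\log\tb'+\beta'\log|u_ny|+\beta'H'\log(\gamma_r\Delta_n)$. The terms with $\log\Delta_n$ and $\log u_n$ cancel to first order, which leaves
\[\log\frac{T(y;\theta)}{T(y;\theta_0)}=\kappa\big(z_1/\tb+\beta z_2\log\gamma_r+z_3\log|y|\big)+o(\kappa\|z\|),\]
with a remainder that does not depend on $y$. Using $|e^x-1-x|\leq x^2e^{|x|}$ and $0<\beta\leq2$, we obtain, uniformly in $y$,
\begin{align}\label{eq:T}
T_j(y;\theta)-T_j(y;\theta_0)=\frac{\mu_{n,j}}{\sqrt n}\Big[P_j(y,\gamma_r)z^j+o(\|z\|)(1+y^4)\Big].
\end{align}
In particular, $E_n(v)\to\exp(-\tb_1|w\lambda_rv|^{\beta_1}\gamma_r^{\beta_1H_1})$ for every $v$. Insert \eqref{eq:T} with $y=s\lambda_rv$ into \eqref{eq:dec}. As $\widehat\varphi_r$ is a Schwartz function, dominated convergence shows that component $j$ contributes
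\begin{align}\label{eq:contrib}
\frac{\mu_{n,j}}{\overline\mu_{n,r}}\big[W_{r,j}z^j+o(\|z\|)\big]
\end{align}
to $\Phi_n(z)_r$. In Theorem \ref{thm:gmm} all prefactors equal one. Hence \eqref{eq:lin} holds and that theorem is proved.

\medskip\noindent
\underline{The off-diagonal blocks in Theorem \ref{thm:threshold}:}
The prefactor in \eqref{eq:contrib} equals one on the two diagonal blocks. For $r\leq4$ and $j\geq3$, it tends to zero by \eqref{eq:orders}. It remains to treat $r\geq5$ and $j\leq2$. In this case the left-hand side of \eqref{eq:T} is a multiple of $y^2$, with coefficient $O(w_n^2\|z\|/\sqrt n)$. The contribution to $\Phi_n(z)_r$ is therefore bounded by
\[\frac{Cw_n^2\|z\|}{\sqrt{B_n}}\Big|\int\widehat f_2(v)v^2E_n(v)\,dv\Big|
=\frac{Cw_n^2\|z\|}{\sqrt{B_n}}\Big|\int_0^1\E f_2''(\xi_t)\,dt\Big|,\]
where $\xi_t$ has characteristic exponent $(1-t)\Psi_{\theta_0}+t\Psi_\theta$. Such a variable exists, because $\beta_3(\theta),\beta_4(\theta)<2$ for large $n$. By \eqref{eq:T}, it is the sum of a Gaussian variable with variance at most $(1+o(1))\sigma^2A_n$ and a variable whose exponent is $O(B_n)$ on bounded sets. The Gaussian tail bound, \eqref{eq:trunc} and \eqref{eq:orders} give
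\[|\E f_2''(\xi_t)|\leq C\,\P(|\xi_t|>\eta)\leq C\big(e_n(0.8\eta)+B_n\big)\leq CB_n.\]
The contribution is thus $o(\|z\|)$. This establishes \eqref{eq:lin} and completes the proof.
\end{proof}

\end{document}
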